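\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\renewcommand{\labelenumi}{{\rm (\arabic{enumi})}}

\title{Obstructed curves on an arbitrary Enriques-Fano $3$-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

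\begin{document}

\begin{abstract}
We prove that the Hilbert scheme $\Hilb^{sc}X$ of smooth connected curves on every Enriques-Fano $3$-fold $X$ has infinitely many generically non-reduced components of Mumford type. This removes the hypothesis from a theorem of Nasu. For the curves on a very general hyperplane section that differ from the hyperplane class by any multiple of a half pencil, we decide exactly when they give such a component. By a second construction we show that, for every normal projective $3$-fold $X$ with isolated singularities, each singularity defined over $\mathbb Q$ occurs in $\Hilb^{sc}X$ up to smooth parameters and a nilpotent thickening.
\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\CC$. The smooth connected curves on a projective variety $X$ are parametrized by an open subscheme $\Hilb^{sc}X$ of the Hilbert scheme. The first generically non-reduced component of such a scheme was found by Mumford \cite{Mum62}, for $X=\PP^3$. Mukai and Nasu \cite{MN} extended his example to a class of uniruled $3$-folds, and Nasu \cite{Nasu17,Nasu19} extended it to all prime Fano $3$-folds. See \cite[\S1]{Nasu26} for a recent account.

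An {\em Enriques-Fano $3$-fold} is a normal $3$-fold $X\subset\PP^N$ that is not a cone and has a smooth Enriques surface as a hyperplane section. We write $H$ for the hyperplane class and $g=H^3/2+1$ for the genus of $X$. An elliptic fibration on an Enriques surface $S\in|H|$ has two double fibers $2E$ and $2E'$, and we call $E$ and $E'$ {\em conjugate half pencils}. Nasu \cite[Theorem 1.1]{Nasu} showed that a half pencil of degree $e\ge2$ with
\begin{equation}\label{eq:cond}
H^1(E,N_{E/X}\otimes N_{E/S})=0
\end{equation}
gives a generically non-reduced component of $\Hilb^{sc}X$ of dimension $2g+2e-1$. He verified \eqref{eq:cond} for three families of $3$-folds, of genus $6$, $9$ and $13$. Our main theorem needs no hypothesis, and its proof uses no classification of the $3$-folds.

\begin{thm}\label{thm:main1}
Let $X$ be any Enriques-Fano $3$-fold of genus $g$. Then a general $S\in|H|$ contains a half pencil $E$ satisfying \eqref{eq:cond}. Put $e=H.E$. For every integer $m\ge1$, the scheme $\Hilb^{sc}X$ has a generically non-reduced component $W_m$ of dimension $2g+2me-1$, whose general member $C$ has the following properties:
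\begin{enumerate}
\item $C\sim-K_X|_{S_1}+2mE_1$ on $S_1$, for a deformation $(E_1,S_1)$ of $(E,S)$ in $X$;
\item $h^0(C,N_{C/X})=\dim W_m+m$.
\end{enumerate}
\end{thm}

By the Lefschetz principle, the same holds over any algebraically closed field of characteristic $0$. The components come from the next theorem, which treats all multiples of a half pencil. For integers $a,b\ge0$ put
$$
G=aE+bE',\qquad n=a+b,\qquad m=\lceil a/2\rceil+\lceil b/2\rceil-1 .
$$
Let $W_G\subset\Hilb^{sc}X$ be the irreducible closed set swept out by the smooth curves $C\in|H|_S+G|$ when the pair $(C,S)$ is deformed in $X$.

\begin{thm}\label{thm:main2}
Let $E,E'$ be conjugate half pencils of degree $e$ on a smooth hyperplane section $S$ of an Enriques-Fano $3$-fold $X$ of genus $g$. Suppose that $m\ge1$, and let $C\in|H|_S+G|$ be general. Then
$$
\dim W_G=2g+ne-1,\qquad h^0(C,N_{C/X})=\dim W_G+m .
$$
\begin{enumerate}
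\item If $E$ or $E'$ satisfies \eqref{eq:cond}, then $W_G$ is a generically non-reduced component of $\Hilb^{sc}X$.
\item If neither does and $S$ is very general, then $C$ is unobstructed in $X$, and $W_G$ is not a component.
\end{enumerate}
\end{thm}

For $a$ and $b$ not both even, \cite[Theorem 1.2]{Nasu} gives a criterion for $C$ to be obstructed. That yields a component only if $m=1$, because for $m\ge2$ one must obstruct every direction normal to $W_G$. We do this by computing the exterior component of the primary obstruction, in the sense of \cite{MN}, as an explicit system of quadrics (Proposition~\ref{prop:quadrics}). To find a half pencil satisfying \eqref{eq:cond}, we use the monodromy of the hyperplane sections.

If the curves are allowed to lie on surfaces of large degree, much more is true, and the Fano condition can be dropped.

\begin{thm}\label{thm:main3}
Let $X$ be a normal projective $3$-fold with at most isolated singularities. Let $Y$ be a scheme of finite type over $\mathbb Q$ and $y\in Y(\CC)$. Then there exist a smooth connected curve $C\subset X\setminus\Sing X$, a nilpotent ideal $\mathfrak n$ and an integer $s\ge0$ such that
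$$
\widehat\cO_{\Hilb^{sc}X,[C]}/\mathfrak n\;\simeq\;\widehat\cO_{Y_\CC,y}[[t_1,\dots,t_s]].
$$
In particular, $\Hilb^{sc}X$ has generically non-reduced components of arbitrarily large multiplicity.
\end{thm}

This applies to every smooth projective $3$-fold, and to every Enriques-Fano $3$-fold, even if $H$ is only assumed to be ample. It is a form of Vakil's ``Murphy's law'' \cite{Vakil}. Vakil obtains $\mathfrak n=0$, but his curves lie in projective spaces of unrestricted dimension. To our knowledge Theorem~\ref{thm:main3} is new even for $X=\PP^3$. In this generality the ideal $\mathfrak n$ cannot be omitted (Remark~\ref{rmk:CY}). The closest earlier results are those of Maclean \cite{Maclean} and Dan \cite{Dan} on the Noether-Lefschetz locus of a weighted sum of two coplanar lines in $\PP^3$. We take from them the use of unequal weights, and from \cite{Dan} the passage to smooth curves by adding hyperplane sections.

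In \S\ref{sect:prelim} we collect the facts we need and prove two lemmas on half pencils. Theorems~\ref{thm:main2}, \ref{thm:main1} and \ref{thm:main3} are proved in \S\ref{sect:deform}, \S\ref{sect:nonred} and \S\ref{sect:general}, respectively. The last section depends only on \S\ref{subsec:flag}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Enriques surfaces}\label{subsec:enriques}

Let $S$ be an Enriques surface. The following facts can be found in \cite{BHPV,CD}. We have $\Pic S=H^2(S,\mathbb Z)$. The lattice $\Num S$ is the sum of a hyperbolic plane and the negative definite lattice $E_8$, and its vectors of square $-2$ form one orbit of its orthogonal group. A primitive nef class of square $0$ is represented by a half pencil. A half pencil $E$ is a reduced connected curve with $\omega_E\simeq\cO_E$, the bundle $N_{E/S}$ has order $2$, and $E'\sim E+K_S$. An ample divisor of degree at least $2$ on every half pencil is base point free.

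Since $N_{E/S}$ has no cohomology, $E$ and $E'$ follow every small deformation of $S$ in a unique way. They remain conjugate half pencils, because $\Pic S$ does not change.

\begin{lem}\label{lem:lattice}
Let $H$ be ample on $S$, and let $\delta\in\Pic S$ satisfy $\delta^2=-2$ and $H.\delta=0$. Suppose that the reflection $s_\delta(x)=x+(x.\delta)\delta$ preserves the set of effective classes. Then $E.\delta=1$ for some half pencil $E$.
\end{lem}

\begin{proof}
No $(-2)$-curve $R$ has $R.\delta=\pm1$. Otherwise the effective class $s_\delta(R)=R\pm\delta$ would have intersection $-1$ with $R$. Then $\pm\delta$ would be effective, contrary to $H.\delta=0$.

In $\Num S$ we can write $\delta=f_2-f_1$, where $f_1^2=f_2^2=0$, $f_1.f_2=1$, and $h=f_1+f_2$ lies in the positive cone. Choose such a pair with $H.h$ minimal. We claim that $h$ is nef. If not, $h.R<0$ for a $(-2)$-curve $R$. The class $(H.R)h-(h.R)H$ has positive square and is orthogonal to $R$ and $\delta$. Since $R\ne\pm\delta$, the Hodge index theorem gives $|R.\delta|\le1$, so $R.\delta=0$. Reflecting $f_1$ and $f_2$ in $R$ then keeps $\delta$ and lowers $H.h$. This contradiction proves the claim.

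Suppose that $f_1.R<0$ for a $(-2)$-curve $R$. Then $f_2.R>0$. Write $R=(f_2.R)f_1+(f_1.R)f_2+v$, with $v$ in the negative definite complement of $f_1,f_2$. From $-2=2(f_1.R)(f_2.R)+v^2$ we get $v=0$ and $R=-\delta$, which is impossible. So $f_1$ is nef. It is primitive and isotropic, and $f_1.\delta=1$.
\end{proof}

\subsection{Enriques-Fano $3$-folds}\label{subsec:EF}

Let $X$ be an Enriques-Fano $3$-fold. We may assume that it is embedded by the complete system $|H|$. The set $\Sing X$ is finite, since it misses a hyperplane section. By Cheltsov's theorem \cite{Cheltsov} (see also \cite[\S2]{Prokhorov}), $X$ has canonical singularities and $K_X+H$ has order $2$ in the class group. The associated double cover $\widetilde X$ is a Fano $3$-fold with isolated Gorenstein canonical singularities, and $-K_{\widetilde X}$ is the pull-back of $H$. In particular $X$ is Cohen-Macaulay, and
$$
H^1(X,\cO_X)=H^1(X,H)=H^1(\widetilde X,\cO_{\widetilde X})=0
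$$
by Kawamata-Viehweg vanishing. From now on $H$ also denotes its restrictions and pull-backs.

For a half pencil $E$ on a smooth $S\in|H|$, consider the sequence
\begin{equation}\label{eq:normal}
0\longrightarrow N_{E/S}\longrightarrow N_{E/X}\longrightarrow\cO_E(H)\longrightarrow0 .
\end{equation}
Part (2) below is analogous to the splitting criterion for complete intersection curves in \cite{HH}.

\begin{lem}\label{lem:split}
\begin{enumerate}
\item Condition \eqref{eq:cond} fails if and only if \eqref{eq:normal} splits.
\item If $S$ is very general, this happens if and only if $E=T|_S$ for an effective Weil divisor $T$ on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Tensor \eqref{eq:normal} with $N_{E/S}$. The group in \eqref{eq:cond} is the cokernel of the coboundary map $H^0(N_{E/S}(H))\to H^1(\cO_E)=\CC$. Under Serre duality this map is the extension class.

(2) If $E=T|_S$, then $N_{E/X}=\cO_E(T)\oplus\cO_E(H)$ and the sequence splits. We prove the converse. The pairs $(E_b,S_b)$ consisting of a half pencil and a smooth member of $|H|$ form countably many irreducible families, each \'etale over $|H|$. As $S$ is very general, $(E,S)$ is a general point of its family $\mathcal F$. By (1) and semicontinuity, \eqref{eq:normal} splits for all members of $\mathcal F$.

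Since $H^0(N_{E_b/S_b})=0$, the global sections of $N_{E_b/X}$ lie in a line subbundle. So the map to $X$ from the universal curve over $\mathcal F$ has rank at most $2$ at all smooth points of the curves $E_b$. The closure of its image therefore has dimension at most $2$. By Bertini's theorem a general $S_b$ contains none of its components, and cuts each component of dimension $2$ in an integral curve. The reduced curve $E_b$ is a sum of some of these curves.
\end{proof}

\subsection{Hilbert-flag schemes}\label{subsec:flag}

Let $S$ be a smooth surface in the smooth locus of a projective $3$-fold $X$, and let $C\subset S$ be a curve. Let $\HF X$ be the scheme of pairs $C'\subset S'$ in $X$, and $pr_1$ the projection $(C',S')\mapsto[C']$. The image of $\alpha\in H^0(N_{C/X})$ in $H^0(N_{S/X}|_C)$ is called its {\em exterior component}. The image of the tangent map of $pr_1$ at $(C,S)$ consists of those $\alpha$ whose exterior component extends to $S$. We use the following standard facts (see \cite[Lemma A10]{Kleppe} and \cite[\S2.3]{Nasu}).

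\begin{lem}\label{lem:flag}
\begin{enumerate}
\item The tangent map of $pr_1$ has kernel $H^0(N_{S/X}(-C))$. If $H^1(N_{S/X}(-C))=0$, then $pr_1$ is smooth at $(C,S)$.
\item If $H^1(N_{S/X})=H^1(N_{C/S})=0$, then $\HF X$ is smooth at $(C,S)$ of dimension $h^0(N_{S/X})+h^0(N_{C/S})$, and the tangent map of $pr_1$ has cokernel $H^1(N_{S/X}(-C))$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:lift}
Let $A'\to A$ be a surjection of local Artin $\CC$-algebras. Let $S_{A'}$ be a deformation of a smooth projective surface $S$, and $L$ a line bundle on $S$ that extends to $S_{A'}$. Then every extension of $L$ to $S_A$ lifts to $S_{A'}$. If $H^1(S,L)=0$, the same holds for every deformation in $S_A$ of a member of $|L|$.
\end{lem}

\begin{proof}
Two extensions differ by a class in $H^1(1+\mathfrak m_A\cO_{S_A})\simeq H^1(\mathfrak m_A\cO_{S_A})$. By \cite[Th\'eor\`eme 5.5]{Deligne}, the modules $H^q(\cO_{S_{A'}})$ are free and commute with base change. So this group is $\mathfrak m_A\otimes_{A'}H^1(\cO_{S_{A'}})$, and the class lifts. If $H^1(S,L)=0$, sections lift as well.
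\end{proof}

\section{Deformations of curves on a hyperplane section}\label{sect:deform}

In this section we prove Theorem~\ref{thm:main2}, and we keep its notation.

\subsection{The first neighborhood of the surface}

Let $\pi:M\to S$ be the $K3$ cover and $\theta$ its involution. Put $F_0=\pi^*E$ and $F_\infty=\pi^*E'$. There is a rational function $w$ on $M$ with divisor $F_0-F_\infty$ and $\theta^*w=-w$. It defines an elliptic fibration $\varphi:M\to\PP^1$. The bundle $\mathcal H=\varphi_*\cO_M(H)$ has $H^1(\mathcal H)\subset H^1(M,H)=0$. Hence $\mathcal H(1)$ is globally generated and $\Hom(\mathcal H,\Omega^1_{\PP^1})=0$.

Let $z\in H^0(X,H)$ be the equation of $S$. The \'etale cover $\pi$ extends uniquely to an \'etale cover $M^{(1)}$ of $S^{(1)}=\{z^2=0\}$. Cover $S$ by small affine open sets. On each of them choose a retraction $S^{(1)}\to S$ and a trivialization of $H$ on $S^{(1)}$. On the preimages $U_\mu\subset M$ we obtain $\theta$-equivariant liftings
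$$
r_\mu:\cO_M\to\cO_{M^{(1)}},\qquad r_\mu:\cO_M(H)\to\cO_{M^{(1)}}(H),
$$
compatible with products. Write $r_\nu-r_\mu=zD_{\mu\nu}$. Then $D$ is a \v Cech cocycle of operators $\cO_M\to\cO_M(-H)$ and $\cO_M(H)\to\cO_M$ that obey the Leibniz rule.

A nonzero holomorphic $2$-form on $M$ gives an isomorphism $R^1\varphi_*\cO_M\simeq\Omega^1_{\PP^1}$. It anticommutes with $\theta$, because the form is anti-invariant. So a $1$-cocycle $c$ of $\cO_M$ over an open subset of $\PP^1$ defines a $1$-form $[c]$ on that subset. For a local section $\beta$ of $\mathcal H$, the map $h\mapsto[\beta Dh]$ is a derivation $\cO_{\PP^1}\to\Omega^1_{\PP^1}$. We can therefore define a linear map $\kappa:\mathcal H\to\cO_{\PP^1}$ by
$$
[\beta\,Dh]=\kappa(\beta)\,dh .
$$
It sends invariant sections to odd functions of $w$, and anti-invariant sections to even functions.

\begin{lem}\label{lem:kappa}
\begin{enumerate}
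\item $[D\beta]=d\kappa(\beta)$ for all local sections $\beta$ of $\mathcal H$.
\item If $E$ satisfies \eqref{eq:cond}, then $\kappa(\gamma)=1$ for some anti-invariant $\gamma\in H^0(M,H+F_\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the Leibniz rule, $\beta\mapsto[D\beta]-d\kappa(\beta)$ is an $\cO_{\PP^1}$-linear map $\mathcal H\to\Omega^1_{\PP^1}$. Hence it is zero.

(2) The ideal of $F_0$ in $M^{(1)}$ is locally generated by $z$ and $r_\mu(w)$. So the extension class of \eqref{eq:normal} pulls back to the class of $\pm Dw$ in $H^1(F_0,-H)$. It is nonzero by Lemma~\ref{lem:split}(1), as $\pi^*$ is injective on cohomology. By Serre duality, $\beta Dw\ne0$ in $H^1(\cO_{F_0})$ for some $\beta\in H^0(F_0,H)$. Since $H^1(F_0,H)=0$, this $\beta$ extends to a neighborhood of $F_0$. Thus $\kappa$ is surjective at $w=0$.

The image of $H^0(\mathcal H(1))$ in $H^0(\cO_{\PP^1}(1))=\langle1,w\rangle$ is therefore a $\theta$-stable subspace not contained in $\langle w\rangle$. So it contains $1$. Take for $\gamma$ the anti-invariant part of a preimage of $1$.
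\end{proof}

\subsection{The primary obstruction}

Regard the equation of $C\in|H+G|$ as a rational section of $H$, pull it back to $M$, and multiply it by $w^a$. This identifies $H^0(S,H+G)$ with the space of all
$$
f\in H^0(M,H+nF_\infty)\quad\text{with}\quad\theta^*f=(-1)^af .
$$
On $V_0=M\setminus F_\infty$ and $V_\infty=M\setminus F_0$, the curve $\widetilde C=\pi^{-1}(C)$ has equations $f_0=f$ and $f_\infty=w^{-n}f$. The function
$$
P=\kappa(f)=\sum_pP_pw^p
$$
is a polynomial of degree at most $n$, with exponents $p\equiv a+1\pmod2$. Put
$$
I=\{i\mid 0<i<n,\ i\equiv a\ (\mathrm{mod}\ 2)\}.
$$
This set has $m$ elements. The Leray spectral sequence gives
\begin{equation}\label{eq:leray}
H^1(M,-nF_\infty)=H^1(\PP^1,\cO(-n)).
\end{equation}
The $(-1)^a$-eigenspace of this group is $H^1(S,-G)$, and it has the basis $w^{-i}$, $i\in I$. In particular $h^1(S,-G)=m$.

\begin{prop}\label{prop:quadrics}
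Let $C$ be smooth, and let $\alpha\in H^0(N_{C/X})$ be a first order deformation whose exterior component does not extend to $S$. If $\alpha$ lifts to the second order, then the quadrics
\begin{equation}\label{eq:quadrics}
Q_q=\sum_p|p-q|\,P_p\sum_{\substack{i+j=p+q\\ |i-j|<|p-q|}}y_iy_j\qquad(q-1\in I)
\end{equation}
in the variables $y_i$, $i\in I$, have a common zero $y\ne0$.
\end{prop}

\begin{proof}
Let $C_\epsilon$ be the deformation over $\CC[\epsilon]/(\epsilon^2)$ given by $\alpha$. On $C_\epsilon$ we have $z=\epsilon\bar\beta$, where $\bar\beta\in H^0(C,H)$ is the exterior component up to sign. In particular $C_\epsilon$ lies in $S^{(1)}$, and it pulls back to a deformation $\widetilde C_\epsilon$ in $M^{(1)}$. Restrict $z$ to a second order lifting and divide by $\epsilon$. By flatness this gives a section $\zeta\in H^0(C_\epsilon,H)$ extending $\bar\beta$. We show that the existence of $\zeta$ forces the equations $Q_q=0$.

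By \eqref{eq:leray}, the coboundary of $\bar\beta$ in $H^1(M,H-\widetilde C)$ vanishes on $V_0$ and on $V_\infty$. So $\bar\beta$ lifts to invariant sections $\beta_s\in H^0(V_s,H)$ for $s=0,\infty$. Their difference is $f$ times a Laurent polynomial in $w$. After changing $\beta_s$ by a multiple of $f_s$, we have
$$
\beta_0-\beta_\infty=uf,\qquad u=\sum_{i\in I}y_iw^{-i}.
$$
Here $y\ne0$, because $\bar\beta$ does not extend to $S$.

On the affine sets $U_\mu\cap V_s$, choose sections $\xi_{s,\mu}$ and $\eta_{s,\mu}$ of $\cO_M(H)$ such that
$$
r_\mu(f_s)=\epsilon\xi_{s,\mu},\qquad\zeta=r_\mu(\beta_s)+\epsilon\eta_{s,\mu}\qquad\text{on }\widetilde C_\epsilon .
$$
Let $\partial$ be the \v Cech differential in the index $\mu$. We compare these equations for different $\mu$, using $z=\epsilon\beta_s$, and then for different $s$. This gives $1$-cocycles $A_s,B_s$ of $\cO_M$ on $V_s$, and $0$-cochains $h,h'$ of $\cO_M$ on $V_0\cap V_\infty$, such that
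\begin{align*}
\beta_sDf_s-\partial\xi_s&=f_sA_s, & w^n\xi_\infty-\xi_0&=fh,\\
\beta_sD\beta_s+\partial\eta_s&=f_sB_s, & u\xi_0+\eta_0-\eta_\infty&=fh'.
\end{align*}
In the left column, subtract the equations for $s=\infty$ from those for $s=0$, after multiplying the first of them by $w^n$. Use the identity
$$
\beta_0D\beta_0-\beta_\infty D\beta_\infty=u\beta_0Df+f\beta_0Du+ufD\beta_\infty
$$
and divide by $f$. The result is
\begin{align*}
A_0-A_\infty&=uDf+nw^{-1}\beta_\infty Dw+\partial h,\\
B_0-w^{-n}B_\infty&=uA_0+\beta_0Du+uD\beta_\infty+\partial h'.
\end{align*}
Put $k_s=\kappa(\beta_s)$. By Lemma~\ref{lem:kappa}(1),
\begin{align}
[A_0]-[A_\infty]&=u\,dP+nk_\infty\,dw/w,\label{eq:A}\\
[B_0]-w^{-n}[B_\infty]&=u[A_0]+k_0\,du+u\,dk_\infty.\label{eq:B}
\end{align}

For a Laurent polynomial $v$, let $v_+$ and $v_-$ be its parts of positive and negative degree, and put $\vartheta v=w\,dv/dw$. The functions $k_0\in\CC[w]$ and $k_\infty\in\CC[w^{-1}]$ are odd, and $k_0-k_\infty=uP$. Hence $k_0=(uP)_+$ and $k_\infty=-(uP)_-$. As $[A_s]$ is regular at $w=s$, equation \eqref{eq:A} gives $[A_0]=(u\,\vartheta P)_+\,dw/w$. For $0\le q\le n$, the left side of \eqref{eq:B} multiplied by $w^q$ has no residue. So
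$$
w^q\bigl(u\,(u\,\vartheta P)_++(\vartheta u)(uP)_+-u\,\vartheta((uP)_-)\bigr)
$$
has constant term zero. This constant term is $\sum_pP_p\sum_{i+j=p+q}c_i\,y_iy_j$, where
$$
c_i=i-q\ \text{ if } i<p,\qquad c_i=i-p\ \text{ if } i>p .
$$
For $q-1\in I$, parity shows that $i$ and $j$ differ from $p$ and $q$. If $i+j=p+q$, then $c_i+c_j$ equals $|p-q|$ when $i$ lies between $p$ and $q$, and equals $0$ otherwise. Hence the constant term is $Q_q(y)/2$.
\end{proof}

\begin{lem}\label{lem:nozero}
If $E$ satisfies \eqref{eq:cond} and $f$ is general, then the quadrics \eqref{eq:quadrics} have no common zero $y\ne0$.
\end{lem}

\begin{proof}
The assertion is an open condition on $f$, so one example suffices. For $\tau\in\CC^*$ put $P=\sum_{p+1\in I}\tau^{p^2}w^p$ and $f=P\gamma$, with $\gamma$ as in Lemma~\ref{lem:kappa}(2). Then $f\in H^0(M,H+nF_\infty)$, $\theta^*f=(-1)^af$ and $\kappa(f)=P$.

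Substitute $y_i=\tau^{-i^2-1}x_i$. In $\tau^{q^2}Q_q$, the term indexed by $(p,i,j)$ carries the power of $\tau$ with exponent
$$
p^2+q^2-i^2-j^2-2=\tfrac12\bigl((p-q)^2-(i-j)^2\bigr)-2\ \ge\ 2|p-q|-4,
$$
because $|i-j|\le|p-q|-2$. This exponent is nonnegative, and it is zero exactly when $|p-q|=2$. Take $q=i+1$ with $i\in I$. As $\tau\to0$, the quadric $\frac12\tau^{q^2}Q_q$ tends to $x_i^2+x_{i+2}^2$ if $i+4\in I$, and to $x_i^2$ otherwise. This triangular system has only the trivial zero. The same is then true for small $\tau\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}

The very ample class $H$ has degree at least $3$ on every half pencil. So the ample system $|H+G|$ is base point free, and $C$ is smooth and connected. Kodaira vanishing and $H^2(\cO_S)=0$ give $H^1(N_{S/X})=H^1(N_{C/S})=0$. Moreover $N_{S/X}(-C)=\cO_S(-G)$. By Lemma~\ref{lem:flag}, $\HF X$ is smooth at $(C,S)$ of dimension
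$$
g+C^2/2=2g+ne-1,
$$
and the tangent map of $pr_1$ is injective with cokernel of dimension $m$. This proves the two formulas. By \S\ref{subsec:enriques}, they also hold at a general point of $W_G$.

(1) By symmetry we may assume that $E$ satisfies \eqref{eq:cond}. By Proposition~\ref{prop:quadrics} and Lemma~\ref{lem:nozero}, every first order deformation of $C$ that lifts to the second order comes from $\HF X$. The vectors that lift are the common zeros of the quadratic parts of the local equations of $\Hilb^{sc}X$ in its tangent space. So they include the tangent cone, and $\dim_{[C]}\Hilb^{sc}X\le\dim W_G$. Hence $W_G$ is a component. It is generically non-reduced because $m\ge1$.

(2) By Lemma~\ref{lem:split}, $E=T|_S$ and $E'=T'|_S$ for effective divisors $T,T'$ on $X$. Put $\mathcal G=aT+bT'$. We first show that
\begin{equation}\label{eq:extend}
H^0(X,H+\mathcal G)\longrightarrow H^0(S,H+G)\quad\text{is surjective.}
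\end{equation}
The class group of a normal projective $3$-fold injects into that of a general hyperplane section \cite[Theorem 1]{RS}. Hence $T-T'\sim K_X+H$. So the pull-backs $\widetilde T$ and $\widetilde T'$ to $\widetilde X$ span a pencil, which extends $\varphi$. Its base locus misses $M$ and is therefore finite. A general member $\Theta$ is reduced with isolated singularities, and we have the adjunction sequence
$$
0\longrightarrow\cO_{\widetilde X}\longrightarrow\cO_{\widetilde X}(\Theta)\longrightarrow\omega_\Theta(H)\longrightarrow0 .
$$
The sheaf $\omega_\Theta$ is the direct image of the dualizing sheaf of the normalization. On a normal projective surface, $H^1$ of the inverse of an ample bundle vanishes \cite{Mum67}. By duality $H^1(\omega_\Theta(H))=0$, and so $H^1(\widetilde X,\widetilde T')=0$. Thus every element of $H^0(M,H+F_\infty)$ extends to $H^0(\widetilde X,H+\widetilde T')$. Since $\mathcal H(1)$ is globally generated,
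$$
H^0(M,H+nF_\infty)=\sum_{j=0}^{n-1}w^jH^0(M,H+F_\infty),
$$
so these sections extend too. Taking eigenspaces of the involution gives \eqref{eq:extend}.

Let $U=X\setminus\Sing X$. By \eqref{eq:extend}, $C$ is the zero locus of a section $\sigma_0=(z,f')$ of $\cO_U(H)\oplus\cO_U(H+\mathcal G)$. The divisors $T$ and $T'$ are disjoint in $U$, since a common curve would meet $S$. By \eqref{eq:leray}, $H^1(S,-G)$ has a basis of cocycles that are powers of $w^2$. The same powers are cocycles for the covering $\{U\setminus T,\,U\setminus T'\}$. They span a subspace $V\subset H^1(U,-\mathcal G)$ that maps isomorphically onto $H^1(S,-G)$. Each $v\in V$ defines an extension
$$
0\longrightarrow\cO_U(H)\longrightarrow\mathcal E_v\longrightarrow\cO_U(H+\mathcal G)\longrightarrow0 .
$$
As $X$ is Cohen-Macaulay, $H^1(U,H)=H^1(X,H)=0$. So the pairs $(v,\sigma)$ with $\sigma\in H^0(\mathcal E_v)$ form a vector bundle over $V$. Near $(0,\sigma_0)$, their zero loci give a deformation of $C$ over a smooth base.

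Its tangent map to $H^0(N_{C/X})=H^0(C,H)\oplus H^0(C,H+G)$ is surjective. Indeed, by \eqref{eq:extend} and $H^1(\cO_X)=H^1(\cO_S)=0$, varying $\sigma$ alone gives all vectors whose exterior component extends to $S$. Moving in the direction $v$ replaces $z$ by local sections $z+\epsilon\beta_s$ with $\beta_0-\beta_\infty=\pm vf'$. This gives a vector with image $\pm v|_S$ in the cokernel $H^1(S,-G)$. Hence $\Hilb^{sc}X$ is smooth at $[C]$, of dimension $\dim W_G+m$. \qed

\begin{ex}
Case (2) does occur. Let $X$ be the quotient of $\PP^1\times\PP^1\times\PP^1$ by the involution acting as $-1$ on each factor, an Enriques-Fano $3$-fold of genus $13$. The images of the fibers over $0$ and $\infty$ of any of the three projections cut out conjugate half pencils on $S$. By Lemma~\ref{lem:split}, neither satisfies \eqref{eq:cond}.
\end{ex}

\section{Non-reduced components of Mumford type}\label{sect:nonred}

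In this section we prove Theorem~\ref{thm:main1}. By Lemma~\ref{lem:split}, it is enough to find a half pencil that is moved by monodromy.

\begin{lem}\label{lem:node}
An Enriques-Fano $3$-fold $X$ has a hyperplane section that misses $\Sing X$ and whose only singularity is one ordinary node.
\end{lem}

\begin{proof}
Suppose that an irreducible family of lines covers $X$. As $X$ is not a cone, a general line $\ell$ of the family misses the finite set $\Sing X$. Its normal bundle is generically generated by global sections, so $-K_X.\ell\ge2$. But $-K_X.\ell=H.\ell=1$. Hence $X$ is not covered by lines.

By biduality, the contact locus of a general tangent hyperplane is a linear space. These loci sweep out $X$, so they are points. Thus the dual variety is a hypersurface, and the conormal variety maps birationally onto it. Over the smooth locus of $X$, this map is unramified exactly where the hyperplane section has an ordinary node \cite[\S3]{Katz}. Finally, the dual variety is not a hyperplane, again by biduality. So a general tangent hyperplane misses $\Sing X$.
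\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $B\subset|H|$ be the set of smooth members and let $S\in B$ be very general. On the universal cover of $B$, the groups $\Pic S_b=H^2(S_b,\mathbb Z)$ form a constant system. The locus where a given class is effective is a closed analytic subset, and there are countably many classes. So a class that is effective on $S$ is effective everywhere. Hence monodromy preserves the effective classes of $S$.

By Lemma~\ref{lem:node} and the Picard-Lefschetz formula, the monodromy group contains a reflection $s_\delta$ with $\delta^2=-2$. It fixes all classes restricted from $X\setminus\Sing X$, so these classes are orthogonal to $\delta$. In particular $H.\delta=0$. Lemma~\ref{lem:lattice} gives a half pencil $E$ with $E.\delta=1$. Then $E$ is not the restriction of a Weil divisor on $X$, and it satisfies \eqref{eq:cond} by Lemma~\ref{lem:split}. Since $E$ deforms with $S$ and \eqref{eq:cond} is an open condition, a general member of $|H|$ contains such a half pencil.

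Finally, $-K_X|_S+2mE\sim H+(2m-1)E+E'$. Theorem~\ref{thm:main2}(1) with $(a,b)=(2m-1,1)$ gives the component $W_m$.
\end{proof}

\section{Singularities of the Hilbert scheme of an arbitrary $3$-fold}\label{sect:general}

In this section we prove Theorem~\ref{thm:main3}. We encode $Y$ in the incidences among the components of a nodal curve $Z\subset X$. We then construct a smooth curve whose deformations remember these incidences.

\subsection{Nodal curves with unequal weights}

\begin{prop}\label{prop:nodes}
Let $Z=\sum Z_i$ be a simple normal crossing divisor on a smooth projective surface $S$, and $\Sigma$ its set of nodes. Suppose that the maps
\begin{equation}\label{eq:surj}
H^0(K_S)\to H^0(K_S|_Z),\qquad H^0(K_S-Z)\to H^0((K_S-Z)|_\Sigma)
\end{equation}
are surjective. Let $a_i$ be pairwise distinct positive integers. Let $\mathcal S$ be a projective deformation of $S$ over $\CC[[\tau]]$ to which $\cO_S(\sum a_iZ_i)$ extends. Then every $Z_i$ extends to a relative Cartier divisor on $\mathcal S$.
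\end{prop}

\begin{proof}
Cover $S$ by finitely many affine open sets of two kinds. For each $p\in\Sigma$ there is one set $U_p$, which contains no other node and meets only the two components through $p$. These have equations $y=0$ and $x=0$ on $U_p$, and we write $a$ and $b$ for their respective weights. Every other set $U_\mu$ meets at most one component, with equation $y_\mu=0$ and weight $a_\mu$. If it meets none, put $y_\mu=a_\mu=1$.

A {\em datum of order $N$} consists of liftings of all the functions $x,y,y_\mu$ to $\mathcal S$ modulo $\tau^N$, and of an element $\lambda=\lambda_p\in\tau\CC[\tau]/(\tau^N)$ for each node. On each set of the covering it defines a deformation of $Z\setminus\Sigma$. On $U_\mu$ this is $y_\mu=0$. On $U_p\setminus\{p\}$ it is $y=\lambda/(ax)$ along the first branch and $x=\lambda/(by)$ along the second. Call the datum {\em admissible} if these deformations agree on overlaps and $\lambda_p^2=0$ for all $p$.

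The datum of order $1$ is admissible. We show that an admissible datum of order $N$ lifts to one of order $N+1$. In the limit we then have $\lambda_p^2=0$ in $\CC[[\tau]]$, so $\lambda_p=0$. The local equations then define a formal deformation of each $Z_i$, which is algebraic because $\mathcal S$ is projective.

Lift the datum arbitrarily to order $N+1$. Then $\lambda_p^2=l_p\tau^N$ with $l_p\in\CC$, and $\lambda_p^3=0$. Put
$$
\phi_\mu=y_\mu^{a_\mu},\qquad\phi_p=x^{b-1}y^{a-1}(xy-\lambda).
$$
The binomial formula gives
\begin{equation}\label{eq:binomial}
x^b\Bigl(y-\frac\lambda{ax}\Bigr)^a=\phi_p\cdot\Bigl(1+\tau^Nl_p\,\frac{a-1}{2a}\,\frac1{x^2y^2}\Bigr),
\end{equation}
and symmetrically on the other branch. So modulo $\tau^N$ the functions $\phi$ define a Cartier divisor that deforms $\sum a_iZ_i$. On an overlap, the ratio of two of them is a unit times $1+\tau^Nc$, where $c$ is a rational function on $S$, well defined modulo $\cO_S$. These functions $c$ form a $1$-cocycle of $\cO_S(2Z)/\cO_S$. Its coboundary in $H^2(\cO_S)$ is the obstruction to lifting the line bundle of the divisor. It vanishes by Lemma~\ref{lem:lift}.

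If two equations of a smooth branch define the same divisor modulo $\tau^N$, the ratio of their $a$-th powers contributes only a simple pole to $c$. So the double poles of $c$ come only from the last factor of \eqref{eq:binomial}. Up to a common sign, they are given on $U_p\setminus\{p\}$ by
$$
l_p\,\frac{a-1}{2a}\,\frac1{x^2y^2}\ \text{ along }y=0,\qquad l_p\,\frac{b-1}{2b}\,\frac1{x^2y^2}\ \text{ along }x=0 .
$$
Let $\omega\in H^0(K_S-Z)$, and write $\omega=h\,xy\,dx\wedge dy$ near $p$. Multiplication by $\omega$ maps $\cO_S(2Z)/\cO_S$ to $K_S(Z)/K_S=\omega_Z$ and kills simple poles. The coboundary of $\omega c$ in $H^2(K_S)=\CC$ is zero, and it is computed as a sum of residues on $Z$. The form $\omega/(xy)^2$ induces on the two branches $1$-forms with opposite residues $\pm h(p)$. Therefore
$$
\sum_{p\in\Sigma}\pm\,l_p\Bigl(\frac1{2a}-\frac1{2b}\Bigr)h(p)=0 .
$$
The values $h(p)$ are arbitrary by \eqref{eq:surj}, and $a\ne b$. Hence all $l_p$ vanish.

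Now $c$ is a cocycle of $N_{Z/S}=\cO_S(Z)/\cO_S$. The map $H^1(N_{Z/S})\to H^2(\cO_S)$ is dual to the first map in \eqref{eq:surj}, so it is injective. Thus $c$ is the coboundary of a $0$-cochain of $N_{Z/S}$. Adding $\tau^Nv$, $\tau^Nv'$, $\tau^N\rho$ to $y$, $x$, $\lambda$, where $v,v'\in\cO(U_p)$ and $\rho\in\CC$, multiplies $\phi_p$ by
$$
1+\tau^N\Bigl(\frac{av}y+\frac{bv'}x-\frac\rho{xy}\Bigr).
$$
Every section of $N_{Z/S}$ on $U_p$ has the form in the brackets, and the same is true on $U_\mu$ with $y_\mu$ alone. So we can change the lifting to make $c=0$, and $\lambda_p^2$ remains $0$. By \eqref{eq:binomial} the local deformations of $Z\setminus\Sigma$ then agree, since $c$ is their difference multiplied by the weight. The new datum is admissible.
\end{proof}

\subsection{Configurations of lines}

The next lemma is a variant of Mn\"ev's universality theorem (cf.~\cite{LV,Vakil}). The usual plane configurations do not serve our purpose, because three coplanar lines would give triple points of $Z$. Here $\PP(V)$ is the space of lines in $V$.

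\begin{lem}\label{lem:config}
Let $(Y,y)$ be as in Theorem~\ref{thm:main3}. There are finitely many distinct points $P_i$ and distinct lines $\ell_j$ in a projective space $\PP(V_0)$ with the following properties.
\begin{enumerate}
\item The union of the lines is connected and contains all the $P_i$. Each line contains at least three of the $P_i$.
\item Two lines meet at most in one of the $P_i$, and no three lines are coplanar.
\item For a finite-dimensional space $V\supset V_0$, let $\mathcal I(V)$ be the scheme of tuples of points and lines in $\PP(V)$ that satisfy all the incidences $P_i\in\ell_j$ of the configuration. Then the germ of $\mathcal I(V)$ at the configuration is smooth over $(Y_\CC,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $Y$ is defined by integral polynomials $F(x_1,\dots,x_r)$. On $Y\times\mathbb A^1$ use the coordinates $t$ and $u_k=x_k+t$, and work near $(y,t_0)$ for a general $t_0$. Multiply each equation by $t$ and write it as $F^+(t,u)=F^-(t,u)$, where $F^\pm$ are nonzero polynomials with nonnegative integral coefficients and no constant term. Build up all the $F^\pm$, and all the products $tu_k$, by additions and multiplications, with a new variable for each intermediate result. At $y$, each variable is a nonconstant polynomial in $t$, so its value at $t_0$ is neither $0$ nor $1$. Replace each relation $u+u'=u''$ by $vu''=u$, $v'u''=u'$ and $v+v'=1$, with new variables $v,v'$. The germ of $Y\times\mathbb A^1$ is now defined by relations
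$$
u=u',\qquad u+u'=1,\qquad uu'=u''
$$
among variables whose values differ from $0$ and $1$.

These relations are equalities of cross-ratios, which we record in a graph. Each vertex carries a projective line with distinct marked points. Each edge matches an ordered quadruple of marked points at one end with a quadruple at the other end. For each variable $u$, take a vertex with the points $(0,\infty,1,u)$. A relation $u=u'$ or $u+u'=1$ is an edge matching $(0,\infty,1,u)$ or $(1,\infty,0,u)$, respectively, with $(0,\infty,1,u')$. For a relation $uu'=u''$, take a vertex with the five points $0,\infty,1,u,u''$. Join it to the vertices of $u$, $u''$ and $u'$ by means of the quadruples $(0,\infty,1,u)$, $(0,\infty,1,u'')$ and $(0,\infty,u,u'')$. Finally, subdivide every edge into four, each new vertex carrying a copy of the quadruple. The graph is then simple, connected and without triangles.

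Write the line at a vertex $v$ as $L_v=\PP(U_v)$, and put $V_0=\bigoplus_vU_v$. For each edge $e=vv'$, choose an isomorphism $U_v\to U_{v'}$ matching the two quadruples. Let $\Lambda_e$ be the line given by its graph, and let $M_{e,1},\dots,M_{e,4}$ be the lines joining matched points. Our lines are the $L_v$, $\Lambda_e$ and $M_{e,k}$. Our points are the marked points and the points $\Lambda_e\cap M_{e,k}$. Property (1) is clear.

The lines $L_v,L_{v'},\Lambda_e$ belong to one ruling of a smooth quadric in $\PP(U_v\oplus U_{v'})$, and the $M_{e,k}$ belong to the other. The $3$-spaces of two edges meet at most in a line $L_v$. So two lines meet only in our points. Three coplanar lines would meet pairwise. None of them can be a $\Lambda_e$, which meets only the pairwise skew lines $M_{e,k}$. As there are no triangles, they would be three lines $M_{e,k}$, or two such lines and $L_v$, for distinct edges at one vertex $v$. Projection from $U_v$ shows in both cases that they span at least a $\PP^3$. This proves (2).

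A deformation of the configuration in $\PP(V)$ consists of deformations of the marked lines $L_v$, which determine the $M_{e,k}$, and of the lines $\Lambda_e$. The spaces $U_v$ remain independent. The line $\Lambda_e$ is spanned by two of its points, so it remains the graph of an isomorphism $U_v\to U_{v'}$. The incidences say exactly that this isomorphism matches the quadruples. Over any local base, such an isomorphism exists if and only if the two cross-ratios agree, and it is then unique up to a unit. Thus $\mathcal I(V)$ is locally the product of $Y\times\mathbb A^1$ with Grassmannians and copies of $\mathrm{PGL}_2$ and $\mathbb G_m$. This proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main3}}

All parameter spaces below are formal germs at the given objects.

\smallskip\noindent{\it Step 1: the nodal curve.}
Take a configuration as in Lemma~\ref{lem:config}. Choose a very ample $H$ on $X$ such that $H^q(X,kH)=0$ for $q,k>0$, and such that $V=H^0(X,H)$ has dimension at least $\dim V_0$. We have $H^1(X,-H)=0$ by \cite{Mum67}. Embed $V_0$ in $V$ by a general linear map.

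By Bertini's theorem, each $P_i$ becomes a smooth surface $T_i\subset X\setminus\Sing X$. Each $\ell_j$ becomes a pencil with a smooth connected base curve $B_j$, and $B_j\subset T_i$ exactly when $P_i\in\ell_j$. If two lines meet in $P_i$, their base curves meet transversally on $T_i$. Two skew lines, or any three lines, span a system of dimension at least $3$, which has no base point. On each $T_i$ choose a general curve $\Gamma_i\in|2H|_{T_i}|$. It meets the curves $B_j\subset T_i$ transversally, and it misses the other $B_j$ and the other $\Gamma_{i'}$. So the union $Z$ of all the $B_j$ and $\Gamma_i$ is a nodal curve with smooth components. We number these components $Z_1,Z_2,\dots$.

Let $R$ parametrize the deformations in $X$ of all the $T_i$, $B_j$ and $\Gamma_i$ that preserve the inclusions $B_j\subset T_i$ and $\Gamma_i\subset T_i$. We claim that $R$ is smooth over $(Y_\CC,y)$. Since $H^1(T_i,2H)=0$, forgetting the $\Gamma_i$ is a smooth map by Lemma~\ref{lem:lift}. Consider a deformation of the remaining objects over an Artin ring. Let $T_1,T_2,T_3$ be three of the deformed surfaces that contain the deformed curve $B_j$, with equations $f_1,f_2,f_3$. Then $B_j=T_1\cap T_2$ by flatness. The Koszul complex and $H^1(X,-H)=0$ give
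$$
f_3=g_1f_1+g_2f_2,\qquad g_k\in H^0(\cO(T_3-T_k)).
$$
On the closed fiber the $g_k$ are nonzero constants, so they vanish nowhere. Hence the three surfaces are linearly equivalent and lie in a pencil. By connectedness all the $T_i$ are linearly equivalent. As $H^1(X,H)=0$, the deformations of the $T_i$ and $B_j$ are therefore parametrized by $\Pic X\times\mathcal I(V)$. The claim follows, since $\Pic X$ is smooth.

Over $R$, two components of $Z$ that meet are transversal divisors on one of the $T_i$. So their intersection is flat over $R$, and hence so is the union $Z$.

\smallskip\noindent{\it Step 2: the smooth curve.}
The curve $Z$ has embedding dimension $2$ at its finitely many nodes and is smooth elsewhere. So for $d\gg0$ it lies on a smooth surface $S\in|dH|$ that misses $\Sing X$ \cite{AK}. We take $d$ so large that $H^1(\mathcal I_Z(dH))=0$, and that the global sections of $\omega_X(dH)$ and of $\mathcal I_Z\omega_X(dH)$ surject onto those of their restrictions to $Z$ and to the nodes, respectively. By adjunction, the maps \eqref{eq:surj} are then surjective. For large $d$, adjunction also gives $Z_i^2<0$ on $S$.

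For $k\gg0$, choose a smooth connected curve
$$
C\in\Bigl|\,kH+\sum_i i\,Z_i\Bigr|
$$
on $S$. We may assume that
$$
H^1(\cO_S(C))=H^0(N_{S/X}(-C))=H^1(N_{S/X}(-C))=0 .
$$
Let $R'$ parametrize the points of $R$ together with a deformation of $S$ containing the deformed $Z$. Then $R'\to R$ is smooth, because $\Pic X$ is smooth, $Z$ is flat over $R$, and $H^1(\mathcal I_Z(dH))=0$. Let $R''$ parametrize in addition a deformation of $C$ in the deformed $S$. The bundle $\cO_S(C)$ extends over $R'$, since the $Z_i$ do. So $R''\to R'$ is smooth by Lemma~\ref{lem:lift}. Altogether,
$$
\cO_{R''}\simeq\widehat\cO_{Y_\CC,y}[[t_1,\dots,t_s]]\quad\text{for some }s .
$$

\smallskip\noindent{\it Step 3: comparison with the Hilbert scheme.}
Forgetting everything except $C$ gives a homomorphism
$$
\Psi:\widehat\cO_{\Hilb^{sc}X,[C]}\longrightarrow\cO_{R''}.
$$
Consider a tangent vector of $R''$ that fixes $C$. It fixes $S$, by Lemma~\ref{lem:flag}(1). It then fixes each $Z_i$, because $Z_i^2<0$. Finally it fixes each $T_i$, because $N_{T_i/X}(-\Gamma_i)=\cO_{T_i}(-H)$ has no sections. So the tangent map is injective, and $\Psi$ is surjective.

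Next let $\mathcal C$ be any deformation of $C$ in $X$ over $\CC[[\tau]]$. By Lemma~\ref{lem:flag}(1) it lies on a deformation $\mathcal S$ of $S$. The bundle $\cO_{\mathcal S}(\mathcal C-kH)$ extends $\cO_S(\sum iZ_i)$. By Proposition~\ref{prop:nodes}, the curves $B_j$ and $\Gamma_i$ extend to divisors $\mathcal B_j$ and $\mathcal G_i$ on $\mathcal S$. Since $H^1(T_i,-H)=0$, each $\mathcal G_i$ lies on a deformation $\mathcal T_i$ of $T_i$.

Suppose that $B_j\subset T_i$. Then $B_j$ and $\Gamma_i$ meet transversally on $S$ in $2H.B_j$ points, and these intersections persist on $\mathcal S$. On the generic fiber, $\mathcal T_i$ thus contains $2H.B_j$ points of the irreducible curve $\mathcal B_j$, on which it has degree $H.B_j$. Hence $\mathcal B_j\subset\mathcal T_i$. This shows that $\mathcal C$ lifts to $R''$.

So $\mathfrak n=\ker\Psi$ is killed by every local homomorphism from $\widehat\cO_{\Hilb^{sc}X,[C]}$ to $\CC[[\tau]]$. By curve selection, $\mathfrak n$ is nilpotent. This proves the first assertion.

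For the second, take $Y=\Spec\mathbb Q[x]/(x^r)$. Then $\widehat\cO_{\Hilb^{sc}X,[C]}$ has a single minimal prime, with regular quotient, and its localization at that prime has length at least $r$. So exactly one component passes through $[C]$, and its multiplicity is at least $r$. \qed

\begin{rmk}\label{rmk:CY}
Theorem~\ref{thm:main3} is false with $\mathfrak n=0$. Let $X$ be a smooth quintic $3$-fold. By Clemens \cite{Clemens}, $\Hilb^{sc}X$ is locally the critical scheme of a function $\Phi$ on a smooth germ. After splitting off a nondegenerate quadratic form, we may assume that $\Phi$ vanishes to order at least $3$. Suppose that the completed local ring is $\CC[[x_1,\dots,x_s]]/(x_1x_2)$. Then in suitable coordinates the partial derivatives of $\Phi$ generate $(x_1x_2)$. This forces $\Phi\in(x_1x_2)^2$. All the derivatives then vanish to order at least $3$, a contradiction.
\end{rmk}

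This argument uses the triviality of $K_X$. We do not know the answer to the following question.

\begin{question}
Can one take $\mathfrak n=0$ in Theorem~\ref{thm:main3} when $X$ is an Enriques-Fano $3$-fold, or when $X=\PP^3$?
\end{question}

\end{document}
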